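\documentclass{amsart}

\usepackage{amsmath, amssymb, amsthm, hyperref, fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\numberwithin{equation}{section}

\begin{document}

\title[Clustering of Pad\'e zeros]{A short proof of the clustering of Pad\'e zeros of random power series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a power series with independent coefficients that have bounded first moments and
satisfy $\mathcal L(a_j,\varepsilon)\le K\varepsilon$, where $\mathcal L$ is the L\'evy concentration function.
Dostoglou and Valettas proved that the zeros of its $[m,n]$-Pad\'e approximant are close to uniform on the
unit circle, with high probability, once $m$ is large compared to $n\log n$.
We give a short, self-contained proof, in which differentiating the Pad\'e relation with respect to the
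$a_j$'s replaces all estimates of Toeplitz determinants. The proof bounds the Erd\H os-Tur\'an ratio of the
numerator by a power of $m$, so it covers the whole range $m\ge n$, including the diagonal.
It applies to the poles as well.
\end{abstract}

\maketitle

\section{Introduction}

Let $f(z)=\sum_{j\ge0}a_jz^j$ have independent real random coefficients, and let
\begin{equation}
   \frac{P_{mn}(z)}{Q_{mn}(z)}=\frac{p_0+p_1z+\ldots+p_mz^m}{q_0+q_1z+\ldots+q_nz^n}
\end{equation}
be its $[m,n]$-Pad\'e approximant. By the work of Erd\H os and Tur\'an \cite{ET}, the zeros of $P_{mn}$ cluster
uniformly around the unit circle provided that the end coefficients $p_0$ and $p_m$ are not exponentially
smaller than the others. For $n=0$ this is a statement about random polynomials, see \cite{HN}.
For fixed $n$ and deterministic $f$, clustering along a subsequence of $m$'s goes back to Edrei \cite{E}.

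The non-asymptotic result is due to Dostoglou and Valettas \cite[Theorem 3.2]{DV}. Suppose that the $a_j$'s are
centered, have variance one, and satisfy $\mathcal L(a_j,\varepsilon)\le K\varepsilon$ for all $\varepsilon>0$,
where $K\ge1$. Their theorem states that, for a universal constant $C$ and $\delta\in(0,1)$, the condition
\begin{equation}\label{DVrange}
   m\ge C\delta^{-4}\,n\log(eKn/\delta)
\end{equation}
implies
\begin{equation}\label{DVconclusion}
   \mathbb P\left(\frac{\log L(P_{mn})}{m}>\delta^4\right)<\delta,
   \qquad
   \mathbb P\big(d_{\rm BL}(\nu_{P_{mn}},\mu)>40\delta\big)<\delta .
\end{equation}
Here $L$ is the Erd\H os-Tur\'an ratio \eqref{ratio}, and the second probability concerns the bounded Lipschitz
distance \eqref{metric} between the distribution of the zeros and the uniform measure on the circle.
We know of no proof other than theirs. It bounds $p_0$ and $p_m$ from below by a small ball estimate for
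Toeplitz determinants, and it bounds all the coefficients from above through the Cauchy-Binet formula and an
inequality for singular values. Both bounds are exponential in $n$, which accounts for the factor $n$
in \eqref{DVrange}.

The purpose of this note is to show that neither bound is needed. If we differentiate the relation defining the
approximant with respect to the $a_j$'s, we find that every coefficient of $Q_{mn}^2$ equals $q_np_m$ times a
difference of two logarithmic derivatives (Lemma \ref{identity}). A second identity of the same form has $q_0$ as a
factor. The logarithmic derivative of a polynomial, however large or small the polynomial may be, is of moderate size
at a random point (Lemma \ref{logder}). Hence neither $p_m$ nor $p_0=a_0q_0$ can be much smaller than $Q_{mn}$.
This is the whole proof of Theorem \ref{thm:ratio}, which bounds $L(P_{mn})$ by a power of $m$.
In Theorem \ref{thm:main} we deduce \eqref{DVconclusion}, with \eqref{DVrange} relaxed to
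$m\ge\max\{n,\,C\delta^{-4}\log(eK/\delta)\}$. Corollary \ref{cor:poles} is the counterpart for the poles.

The ingredients have precedents. Lemma \ref{identity} is a version of a familiar fact on orthogonal
polynomials: the gradient, with respect to the moments, of the squared norm of a monic orthogonal polynomial is the
coefficient vector of its square. Lemma \ref{logder} is a crude form of classical estimates such as those of
Macintyre and Fuchs \cite{MF}, and its proof uses the same union bound over roots as \cite[Lemma 2.2]{DV}.
Logarithmic derivatives of determinants are used by Han \cite[Section 4]{Han} to bound least singular values of
random matrices. What we add is the observation that these two lemmas suffice for Pad\'e approximants.

Section \ref{prelim} contains the two lemmas and Section \ref{clustering} the theorems. The authors of \cite{DV} also
have an estimate that allows the $a_j$'s to have atoms, \cite[Theorem 3.1]{DV}. We do not use it, but we recover it in
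Section \ref{discrete} by shortening their argument. The Appendix passes from $L$ to $d_{\rm BL}$ by a direct Fourier
computation, so that the Erd\H os-Tur\'an inequality is not needed either. The results of \cite{DV} on natural
boundaries, on poles for fixed $m$, and on log-concave coefficients are not treated here.
Numerical constants have been chosen for convenience.

\section{Pad\'e, L\'evy, and Erd\H os-Tur\'an}\label{prelim}

\subsection{Pad\'e approximants and their derivatives}\label{pade}

Throughout, $m,n\ge1$, and $a_j=0$ for $j<0$. Following Frobenius, see \cite{Gra}, the numerator $P=P_{mn}$ and the
denominator $Q=Q_{mn}\not\equiv0$ are polynomials of degrees at most $m$ and $n$ such that
\begin{equation}\label{def}
   fQ=P+E,\qquad E=cz^{m+n+1}+\text{higher powers of }z.
\end{equation}
The coefficients of $fQ$ are
\begin{equation}\label{pk}
   p_k=\sum_{j=0}^n a_{k-j}q_j .
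\end{equation}
Thus \eqref{def} says that $P=\sum_{k\le m}p_kz^k$, that $c=p_{m+n+1}$, and that $(q_0,\ldots,q_n)$ lies in the kernel of
\[
   T=(a_{m+i-j})_{1\le i\le n,\ 0\le j\le n}.
\]
We always take the solution given by Cramer's rule, $q_j=(-1)^j\det T[j]$, where $T[j]$ is $T$ without its column $j$.
Then $q_j$ and $p_k$ are \emph{polynomials of degree at most $n+1$} in the variables $a_0,a_1,\ldots$,
and \eqref{def} holds identically in these variables.

The variable $a_m$ occupies exactly the diagonal of $T[0]$, so $q_0$ is monic of degree $n$ in $a_m$. In particular,
$q_0\ne0$ almost surely if the $a_j$'s are independent and have no atoms. When $q_0\neq0$ the matrix $T$ has rank $n$,
so the pair $(P,Q)$ is unique up to a scalar. It is then also coprime, since cancelling a common factor would give
a second solution of \eqref{def}.

We write $\partial_k=\partial/\partial a_k$, acting coefficientwise on power series in $z$.

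\begin{lemma}\label{identity}
Let $m\ge n$ and write $Q^2=\sum_{j=0}^{2n}h_jz^j$. Then, for $0\le j\le 2n$,
\begin{equation}\label{hj}
   h_j=q_n\,\partial_{m+n-j}\,p_m-p_m\,\partial_{m+n-j}\,q_n
      =q_0\,\partial_{m+n+1-j}\,c-c\,\partial_{m+n+1-j}\,q_0 .
\end{equation}
\end{lemma}

\begin{proof}
For $k\ge0$, differentiating \eqref{def} gives $z^kQ+f\,\partial_kQ=\partial_kP+\partial_kE$.
Multiply by $Q$ and use \eqref{def} again:
\[
   z^kQ^2=(Q\,\partial_kP-P\,\partial_kQ)+(Q\,\partial_kE-E\,\partial_kQ).
\]
The first bracket has degree at most $m+n$ in $z$, and the second is divisible by $z^{m+n+1}$.
Compare the coefficients of $z^{m+n}$ when $k=m+n-j$, and those of $z^{m+n+1}$ when $k=m+n+1-j$.
Both values of $k$ are non-negative because $m\ge n$.
\end{proof}

\subsection{Random logarithmic derivatives}

The L\'evy concentration function of a real random variable $\xi$ is
$\mathcal L(\xi,\varepsilon)=\sup_{x\in\mathbb R}\mathbb P(|\xi-x|<\varepsilon)$.
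Since $|\xi-r|\ge|\xi-\operatorname{Re}r|$, we have
\begin{equation}\label{levy}
   \mathbb P(|\xi-r|<\varepsilon)\le\mathcal L(\xi,\varepsilon)\quad\text{for all }r\in\mathbb C.
\end{equation}

\begin{lemma}\label{logder}
Let $a_0,\ldots,a_N$ be independent, with $\mathcal L(a_j,\varepsilon)\le K\varepsilon$ for all $j$ and all
$\varepsilon>0$. If $F$ is a polynomial of degree at most $d$ in these variables, then for every $k$ and $t>0$,
\[
   \mathbb P\big(|\partial_kF|>t|F|\big)\le Kd^2/t .
\]
\end{lemma}

\begin{proof}
Condition on all the variables except $a_k$. If $F$ is then constant, the event is empty. Otherwise $F$ has at most $d$
roots $r_i$, counted with multiplicity. By \eqref{levy}, outside an event of probability at most $d\cdot Kd/t$
we have $|a_k-r_i|\ge d/t$ for all $i$, and then $|\partial_kF/F|=\big|\sum_i(a_k-r_i)^{-1}\big|\le t$.
\end{proof}

\subsection{Measuring the clustering}

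For a polynomial $R(z)=\alpha_0+\ldots+\alpha_dz^d$ with $d\ge1$ and $\alpha_0\alpha_d\ne0$, the Erd\H os-Tur\'an ratio is
\begin{equation}\label{ratio}
   L(R)=\frac{|\alpha_0|+\ldots+|\alpha_d|}{\sqrt{|\alpha_0\alpha_d|}} .
\end{equation}
It does not change when $R$ is multiplied by a non-zero scalar. Let $\nu_R$ give mass $1/d$ to each zero of $R$,
counted with multiplicity, let $\mu$ be the uniform probability measure on the unit circle, and set
\begin{equation}\label{metric}
   d_{\rm BL}(\nu_R,\mu)=\sup\left\{\left|\int g\,d\nu_R-\int g\,d\mu\right| \;:\;
   g:\mathbb C\to\mathbb R,\ \|g\|_\infty+\|g\|_{\rm Lip}\le1\right\}.
\end{equation}
The following deterministic estimate is proved in Appendix \ref{app}.

\begin{proposition}\label{prop:disc}
If $\lambda=d^{-1}\log L(R)$, then $d_{\rm BL}(\nu_R,\mu)\le4\lambda+\sqrt{8\lambda}$.
\end{proposition}

\section{Non-asymptotic clustering of zeros and poles}\label{clustering}

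Since $P_{mn}$ and $Q_{mn}$ involve only $a_0,\ldots,a_{m+n}$, we state the results for
$f=\sum_{j=0}^Na_jz^j$ with any $N\ge m+n$.

\begin{theorem}[Polynomial bound on the ratio]\label{thm:ratio}
Let $m\ge n\ge1$, $K,\gamma\ge1$ and $\delta\in(0,1)$. Let $a_0,\ldots,a_N$ be independent, with
$\mathbb E|a_j|\le\gamma$ and $\mathcal L(a_j,\varepsilon)\le K\varepsilon$ for all $j$ and all $\varepsilon>0$.
Put $t=70K\gamma m^3/\delta$. Then, with probability greater than $1-\delta$, none of $p_0,p_m,q_0,q_n$ vanishes and
\[
   L(P_{mn})\le t^5,\qquad L(Q_{mn})\le t^4 .
\]
\end{theorem}

\begin{proof}
By discarding coefficients, or by appending an independent copy of $a_0$, we may take $N=m+n+1$.
There are then at most $4m$ variables, and $q_0,q_n,p_m,c$ have degree at most $2m$ in them. Consider the event that
\begin{equation}\label{good}
   q_0\neq 0,\qquad |a_0|\ge\frac1t,\qquad\sum_{j=0}^N|a_j|\le t,\qquad
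   |\partial_kF|\le t|F|\ \text{ for all $k$ and all }F\in\{q_0,q_n,p_m,c\}.
\end{equation}
The first condition holds almost surely. By \eqref{levy}, Markov's inequality and Lemma \ref{logder},
the event fails with probability at most
\[
   \frac Kt+\frac{4m\gamma}{t}+4\cdot4m\cdot\frac{K(2m)^2}{t}<\delta .
\]

Assume \eqref{good}, and let $s=\max_{|z|=1}|Q(z)|>0$. Then $|q_j|\le s$ by Cauchy's estimate,
so $|p_k|\le ts$ for all $k$ by \eqref{pk}. In particular $|c|\le ts$.
By Lemma \ref{identity}, each $|h_j|$ is at most $2t|q_np_m|$ and at most $2t|q_0c|$. As $2(2n+1)\le t$, this gives
\[
   s^2\le\sum_{j=0}^{2n}|h_j|\le t^2\min\big\{|q_np_m|,\ |q_0c|\big\}.
\]
Inserting the upper bounds for $|q_n|$, $|p_m|$ and $|c|$ in turn, we get
\[
   |p_m|\ge\frac s{t^2},\qquad|q_n|\ge\frac s{t^3},\qquad|q_0|\ge\frac s{t^3},
   \qquad\text{and so}\qquad|p_0|=|a_0q_0|\ge\frac s{t^4}.
\]
Therefore $L(P)\le(m+1)\,ts/(st^{-3})\le t^5$ and $L(Q)\le(n+1)\,s/(st^{-3})\le t^4$.
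\end{proof}

\begin{theorem}[Clustering of zeros]\label{thm:main}
In the setting of Theorem \ref{thm:ratio}, suppose that
\begin{equation}\label{range}
   m\ge e^5\,\delta^{-4}\log(eK\gamma/\delta).
\end{equation}
Then
\[
   \mathbb P\left(\frac{\log L(P_{mn})}{m}>\delta^4\right)<\delta,
   \qquad
   \mathbb P\big(d_{\rm BL}(\nu_{P_{mn}},\mu)>7\delta^2\big)<\delta .
\]
In particular, if the $a_j$'s have mean zero and variance one, then \eqref{DVrange} with $C=e^5$ implies
\eqref{DVconclusion}.
\end{theorem}

\begin{proof}
Put $x=\delta^4m$, so that $t=70K\gamma\,\delta^{-13}x^3$. By \eqref{range} we have $\log(eK\gamma/\delta)\le e^{-5}x$.
Also $x\ge e^5$, so $\log x\le5e^{-5}x$. Hence
\begin{equation}\label{logt}
   5\log t\le65\log(eK\gamma/\delta)+15\log x\le140\,e^{-5}x<\delta^4m .
\end{equation}
The first estimate now follows from Theorem \ref{thm:ratio}, and the second from Proposition \ref{prop:disc}, because
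$4\delta^4+\sqrt8\,\delta^2\le7\delta^2$. For the last assertion take $\gamma=1$, and note that \eqref{DVrange} implies
both $m\ge n$ and \eqref{range}, while $7\delta^2\le40\delta$.
\end{proof}

\begin{corollary}[Clustering of poles]\label{cor:poles}
In the setting of Theorem \ref{thm:ratio}, if $n\ge e^5\delta^{-4}\log(eK\gamma/\delta)$, then
\[
   \mathbb P\big(d_{\rm BL}(\nu_{Q_{mn}},\mu)>7\delta^2\big)<\delta .
\]
\end{corollary}

\begin{proof}
The matrix $T$, and hence $Q$, is unchanged if we replace $f$ by $\sum_{j\ge0}a_{m-n+j}z^j$ and $m$ by $n$.
So we may take $m=n$, and then Theorem \ref{thm:ratio}, \eqref{logt} and Proposition \ref{prop:disc} apply as before.
\end{proof}

\section{Discrete data}\label{discrete}

The estimate \cite[Theorem 3.1]{DV} assumes anti-concentration at a single scale $\varepsilon$, and states that
$L(P_{mn})\le m(4\gamma/(b\varepsilon))^{2n}$ outside an event of probability at most $5nb$.
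It is contained in the next theorem, since $n+1\le2n$. The lower bound in the proof is the idea of
\cite[Proposition 2.3]{DV}. For the upper bound, a product of row sums takes the place of the Cauchy-Binet formula
and the singular values.

\begin{theorem}
Let $m,n\ge1$, $N\geq m+n$, $\gamma\ge1$ and $\varepsilon,b\in(0,1)$. Let $a_0,\ldots,a_N$ be independent, with
$\mathbb E|a_j|\le\gamma$ and $\mathcal L(a_j,\varepsilon)\le b$ for all $j$. Then, with probability at least
$1-\frac52(n+1)b$, we have $p_0p_m\ne0$ and
\[
   L(P_{mn})\le m\left(\frac{4\gamma}{b\varepsilon}\right)^{n+1}.
\]
\end{theorem}

\begin{proof}
By \eqref{pk} and expansion along the top row, $p_m=\det(a_{m+i-j})_{0\le i,j\le n}$. So $q_0p_m$ is monic of degree
$2n+1$ in $a_m$. Condition on the other variables and apply \eqref{levy} to each of its roots. Together with
$\mathbb P(|a_0|<\varepsilon)\le b$, this shows that $|p_0p_m|=|a_0|\,|q_0p_m|\ge\varepsilon^{2n+2}$ outside an event of
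probability at most $(2n+2)b$.

Put $S=\sum_{j=0}^m|a_j|$ and $W=\sum_{j=m-n+1}^{m+n}|a_j|$. The terms in the expansions of the $n+1$ determinants
$\det T[j]$ correspond to distinct ways of choosing one entry from each row of $T$. Therefore
\[
   \sum_{k=0}^m|p_k|\le S\sum_{j=0}^n|q_j|\le S\prod_{i=1}^n\sum_{j=0}^n|a_{m+i-j}|\le SW^n .
\]
By Markov's inequality, $S\le4m\gamma/b$ and $W\le4\gamma/b$ outside an event of probability at most $b/2+nb/2$.
The theorem follows from $L(P)\le SW^n/\varepsilon^{n+1}$.
\end{proof}

\appendix

\section{Distance from the uniform measure}\label{app}

The argument below assembles known steps. The radial bound, Schur's projection of the zeros onto the circle, and the
bound on their power sums are as in Soundararajan \cite{Sou}. The final use of the Cauchy-Schwarz inequality is the
standard comparison of a transport distance with an $H^{-1}$ norm, see \cite{Ste}.

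\begin{proof}[Proof of Proposition \ref{prop:disc}]
Let $r_je^{i\phi_j}$, $1\le j\le d$, be the zeros of $R$, so that $|\alpha_0\alpha_d|=|\alpha_d|^2\prod_jr_j$.
Take $g$ as in \eqref{metric} and put $G(\theta)=g(e^{i\theta})$.

\smallskip
\noindent\emph{Moduli.} By Jensen's formula,
\[
   |\alpha_d|\prod_j\max\{1,r_j\}=\exp\left(\frac1{2\pi}\int_0^{2\pi}\log|R(e^{i\theta})|\,d\theta\right)\le\sum_k|\alpha_k| .
\]
Squaring and dividing by $|\alpha_0\alpha_d|$ gives $\frac1d\sum_j|\log r_j|\le2\lambda$. Moreover,
$|g(r_je^{i\phi_j})-G(\phi_j)|\le\min\{2,|r_j-1|\}\le2|\log r_j|$. So $\int g\,d\nu_R$ differs from
$\frac1d\sum_jG(\phi_j)$ by at most $4\lambda$.

\smallskip
\noindent\emph{Arguments.} Multiplying the identities
$|e^{i\theta}-r_je^{i\phi_j}|^2=(1-r_j)^2+r_j|e^{i\theta}-e^{i\phi_j}|^2$ and dropping the terms $(1-r_j)^2$, we find
\[
   u(\theta):=\frac1d\sum_j\log|e^{i\theta}-e^{i\phi_j}|
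   \le\frac1d\log\frac{|R(e^{i\theta})|}{\sqrt{|\alpha_0\alpha_d|}}\le\lambda .
\]
Let $\sigma_k=\frac1d\sum_je^{ik\phi_j}$. The Fourier series of $\log|1-e^{i\theta}|$ is
$-\sum_{k\ne0}e^{ik\theta}/(2|k|)$, so $u$ has mean zero and $|\widehat u(k)|=|\sigma_k|/(2|k|)$ for $k\ne0$.
The function $\lambda-u$ is non-negative with mean $\lambda$, so $|\widehat u(k)|\le\lambda$.
Thus $|\sigma_k|\le\min\{1,2|k|\lambda\}$ for $k\neq0$.

Since $G$ is $1$-Lipschitz, $\sum_kk^2|\widehat G(k)|^2\le1$ by Parseval's identity, and the Fourier series of $G$
converges absolutely. By the Cauchy-Schwarz inequality,
\[
   \left|\frac1d\sum_jG(\phi_j)-\int g\,d\mu\right|^2
   =\Bigg|\sum_{k\ne0}\widehat G(k)\,\sigma_k\Bigg|^2
   \le\sum_{k\ne0}\frac{|\sigma_k|^2}{k^2}
   \le2\int_0^\infty\min\{x^{-2},4\lambda^2\}\,dx=8\lambda .
\]
Adding the two errors proves the proposition.
\end{proof}

\end{document}
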